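\documentclass[a4paper,10pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\title{Sharp Angles for Pointwise Convergence of Semigroups in Vector-valued $L^p$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}^{\psi}_{\B}}
\newcommand{\G}{\overline{\Gamma}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\Vert{#1}\right\Vert}
\newcommand{\wt}[1]{\widetilde{#1}}
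\newcommand{\dd}{\mathrm{d}}

\begin{document}

\maketitle
\begin{abstract}
\noindent Taggart proved a sectorial maximal theorem and a pointwise convergence theorem for symmetric diffusion semigroups on $L^p(X,\B)$, for certain UMD spaces $\B$ and $p$ near $2$. We show that these theorems hold in some sector, for all such semigroups, if and only if $\B$ is superreflexive. We obtain an angle, governed by the martingale cotype of $\B$, which cannot be increased for any Banach space or any $p$ in $(1,\infty)$. For Taggart's class of spaces we find the exact set of admissible exponents and angles, endpoints included.
\end{abstract}

\section{Introduction}

We aim to determine for which Banach spaces, and in which sectors, the maximal theorem and the pointwise convergence theorem for symmetric diffusion semigroups hold for vector-valued functions.

In what follows $(X,\mu)$ is a $\sigma$-finite measure space and $\B$ is a nonzero complex Banach space.

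\begin{definition}
An operator $P$ on $L^2(X)$ is a \textit{symmetric contraction} if it is selfadjoint and $\norm{Pf}_s\leq\norm{f}_s$ for all $s\in[1,\infty]$ and $f\in L^2(X)\cap L^s(X)$. A \textit{symmetric diffusion semigroup} is a strongly continuous semigroup $\{T_t:t\geq0\}$ of symmetric contractions. Positivity is not assumed.
\end{definition}

Let $-L$ be the generator. The spectral theorem defines $T_z=e^{-zL}$ when $\real z\geq0$. We write $\wt{T}_z$ for $T_z\otimes I_{\B}$, acting on integrable simple functions, and also for its bounded extension to $L^p(X,\B)$ if there is one. Put
\[\Gamma_{\psi}=\{z\neq0:|\arg z|<\psi\},\qquad\M F=\sup_{z\in\G_{\psi}}|\wt{T}_zF|_{\B},\qquad\phi_p=\arccos|1-2/p|.\]
Given $1<p<\infty$ and $0<\psi<\pi/2$, we study three assertions:
\begin{enumerate}
\item[(a)] the operators $\wt{T}_z$, $z\in\G_{\psi}$, are uniformly bounded on $L^p(X,\B)$, and so form a bounded analytic continuation of the semigroup;
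\item[(b)] $\Vert\M F\Vert_p\leq C\norm{F}_p$ for some constant $C$ and all $F\in L^p(X,\B)$;
\item[(c)] for each $F\in L^p(X,\B)$, $\wt{T}_zF\to F$ almost everywhere as $z\to0$ in $\G_{\psi}$.
\end{enumerate}

For $\B=\CC$ these go back to E.~M.~Stein \cite{St} and M.~Cowling \cite{Co}. By work of C.~Kriegler \cite{Kr} and of A.~Carbonaro and O.~Dragi\v{c}evi\'c \cite{CD}, they hold whenever $\psi<\phi_p$. R.~J.~Taggart carried Cowling's method, which rests on bounded imaginary powers, over to Bochner spaces. For $0<\theta<1$, let $\mathcal{I}_{\theta}$ be the class of spaces isomorphic to a closed subquotient of a complex interpolation space $(\Hi,\U)_{[\theta]}$ with $\Hi$ Hilbert and $\U$ UMD.

\begin{theorem}[Taggart \cite{Ta}]\label{th:Taggart}
Every symmetric diffusion semigroup satisfies (a), (b) and (c) if $\B\in\mathcal{I}_{\theta}$, $|1-2/p|<\theta$ and $\psi<\frac{\pi}{2}(1-\theta)$.
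\end{theorem}

Several extensions are known. For real times and submarkovian semigroups, Cowling and M.~Leinert \cite{CL} proved pointwise convergence in every Banach space. Q.~Xu \cite{X1} obtained an $H^{\infty}$-calculus of angle less than $\pi/2$ for $\B\in\mathcal{I}_{\theta}$ and every $p$, which gives (a)--(c) in some sector. For Markov semigroups and superreflexive spaces, G.~Pisier \cite[Remark 1.8]{P2} proved (a) in some sector, and (b) in a small sector can then be derived from Xu's Littlewood--Paley--Stein inequalities \cite{X2,X3}; see also \cite{HM}. For $\B=\ell^r$, D.~He \cite{He} recently found the optimal angle of the functional calculus, which by Taggart's argument yields (a)--(c) for $\psi<\min\{\phi_p,\phi_r\}$; see also J.~van Neerven \cite{vN}.

To state our main result, let $\omega_p$ be the \textit{angle of analyticity} of the given semigroup on $L^p(X,\B)$. This is the supremum of those $\psi$ for which (a) holds, or $0$ if there are none. We set $\omega_{\infty}=0$. Let $q_{\B}\in[2,\infty]$ be the infimum of those $q$ for which $\B$ has martingale cotype $q$. By \cite{P1}, $q_{\B}$ is finite exactly when $\B$ is superreflexive.

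\begin{theorem}\label{th:main}
Let $\B$ be a Banach space and let $1<p<\infty$.
\begin{enumerate}
\item[(i)] Every symmetric diffusion semigroup satisfies (a), (b) and (c) whenever
\begin{equation}\label{eq:angle}
0<\psi<\min\{\omega_p,\,\omega_{\max\{p,q_{\B}\}}\}.
\end{equation}
If $\B$ is superreflexive then the right-hand side is positive.
\item[(ii)] There is a symmetric Markov semigroup on a probability space, independent of $\B$ and $p$, such that $\omega_s=\phi_s$ for all $s\in(1,\infty)$ and the following holds. Whenever $\phi_{q_{\B}}<\psi<\pi/2$, some $F\in L^{\infty}(X,\B)$ satisfies
\[\limsup_{t\to0^+}|\wt{T}_{te^{i\psi}}F(x)|_{\B}=\infty\qquad\mbox{for almost every }x.\]
\end{enumerate}
\end{theorem}

For the semigroup in (ii), the bound in (\ref{eq:angle}) equals $\min\{\phi_p,\phi_{q_{\B}}\}$. Beyond $\phi_p$ assertion (a) fails, and beyond $\phi_{q_{\B}}$ both (b) and (c) fail. Thus (\ref{eq:angle}) is sharp for each individual Banach space and each exponent. Since $\phi_{\infty}=0$, we also obtain the largest class of spaces in which a result like Theorem \ref{th:Taggart} is possible.

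\begin{corollary}\label{cor:super}
For $1<p<\infty$ the following are equivalent.
\begin{enumerate}
\item[(i)] The space $\B$ is superreflexive.
\item[(ii)] Every symmetric diffusion semigroup satisfies (a), (b) and (c) for some $\psi>0$.
\item[(iii)] Every symmetric diffusion semigroup with $\omega_p>0$ satisfies at least one of (b) and (c) for some $\psi\in(0,\omega_p)$.
\end{enumerate}
\end{corollary}

Our second theorem is the exact form of Theorem \ref{th:Taggart}.

\begin{theorem}\label{th:exact}
Let $0<\theta<1$, $1<p<\infty$ and $0<\psi<\pi/2$. Assertions (a), (b) and (c) hold for all $\B\in\mathcal{I}_{\theta}$ and all symmetric diffusion semigroups if and only if
\begin{equation}\label{eq:exact}
\psi\leq\frac{\pi}{2}(1-\theta)\qquad\mbox{and}\qquad|1-2/p|<\cos\psi.
\end{equation}
If both inequalities are strict then $\U$ may be an arbitrary Banach space.
\end{theorem}

In particular, Taggart's angle is attained, is optimal, and persists on the larger range $|1-2/p|<\sin(\pi\theta/2)$. We do not decide whether the endpoint $\psi=\frac{\pi}{2}(1-\theta)$ is admissible when $\U$ is not superreflexive. Individual members of $\mathcal{I}_{\theta}$ may allow a wider sector, as the Schatten--von Neumann ideals $\mathcal{C}^r$ illustrate.

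\begin{corollary}\label{cor:Schatten}
If $\B=\mathcal{C}^r$ and $1<p,r<\infty$, then every symmetric diffusion semigroup satisfies (a), (b) and (c) for $\psi<\min\{\phi_p,\phi_r\}$. This angle cannot be increased.
\end{corollary}

The paper is arranged as follows. Section \ref{s:ext} collects standard facts. Imaginary powers are in general unbounded without the UMD property, so Section \ref{s:filling} prepares a substitute: a decomposition of Calder\'on--Zygmund type whose scales are the level sets of a potential. The maximal theorem is proved in Section \ref{s:maximal}, and Section \ref{s:angle} gives lower bounds for $\omega_p$. Section \ref{s:divergence} proves Theorem \ref{th:main}~(ii), and Section \ref{s:examples} shows that (\ref{eq:exact}) is necessary. The remaining proofs are assembled in Section \ref{s:proofs}.

\section{Vector-valued extensions in complex time}\label{s:ext}

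From now on we omit tildes and write $|\cdot|$ for the norm of $\B$.

A symmetric contraction $P$ has a linear modulus $S$. This is a positive contraction on every $L^s(X)$, and $|PF|\leq S|F|$ for $\B$-valued $F$ (see \cite[Lemma VIII.6.4]{DS} and \cite[Sections 2 and 3]{Ta}). In particular $P$ is a contraction on $L^p(X,\B)$. The modulus is selfadjoint, since for sets $Y,Y'$ of finite measure $\int_{Y'}S1_Y$ is the supremum of $\sum_{j,k}|\int_{Y_k'}P1_{Y_j}|$ over finite partitions of $Y$ and $Y'$.

If $X$ is finite, with masses $\mu_j>0$, then a symmetric contraction has the form
\begin{equation}\label{eq:matrix}
\mu_j(PF)_j=\sum_kc_{jk}\tau_{jk}F_k,\qquad c_j:=\mu_j-\sum_kc_{jk}\geq0,
\end{equation}
where $c_{jk}=c_{kj}\geq0$, $|\tau_{jk}|=1$ and $\tau_{kj}=\overline{\tau_{jk}}$. For general $X$, let $E_{\pi}$ be the averaging operator of a finite family $\pi$ of disjoint sets of finite positive measure. The operators $E_{\pi}PE_{\pi}$ have the form (\ref{eq:matrix}) and converge strongly to $P$ on $L^p(X,\B)$. So a norm bound for an entire function of $P$ holds in general once it holds for all finite $X$.

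We also use the following \textit{limiting argument}. If $U_n\to U$ strongly on $L^2(X)$ and $F$ is simple, then a subsequence of $U_nF$ tends to $UF$ almost everywhere. By Fatou's lemma, $L^p(X,\B)$ bounds pass to the limit, as do bounds for the pointwise maximum over finitely many such sequences.

A holomorphic $L^p(X,\B)$-valued function has a version that is holomorphic for almost every $x$, obtained from its Taylor series as in \cite[p.~72]{St}. Pointwise statements refer to this version, for which suprema may be taken over countable dense sets of times.

The next lemma is Stein's interpolation argument, applied to the operators $T_{t\exp(i(1-\xi)\psi_0+i\xi\psi_1)}$, $0\leq\real\xi\leq1$; see \cite[Chapter III]{St} and \cite[Section 3]{X1}. Here $\G_0=[0,\infty)$.

\begin{lemma}\label{lem:interp}
Let $(\B_0,\B_1)$ be an interpolation couple. For $j=0,1$, let $1<p_j<\infty$ and $0\leq\psi_j<\pi/2$, and suppose that $\norm{T_z}\leq M_j$ on $L^{p_j}(X,\B_j)$ for $z\in\G_{\psi_j}$. If $1/p=(1-\theta)/p_0+\theta/p_1$ and $|\arg z|\leq(1-\theta)\psi_0+\theta\psi_1$, then $\norm{T_z}\leq M_0^{1-\theta}M_1^{\theta}$ on $L^p(X,(\B_0,\B_1)_{[\theta]})$. In particular, for fixed $\B$, the function $1/p\mapsto\omega_p$ is concave, hence continuous, on $(0,1)$.
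\end{lemma}

\begin{lemma}\label{lem:Yosida}
Let $L_n=L(I+L/n)^{-1}$. If $\omega<\omega_p$ then $e^{-zL_n}$ is bounded on $L^p(X,\B)$, uniformly in $n\geq1$ and $z\in\G_{\omega}$.
\end{lemma}

\begin{proof}
Take $\omega<\omega'<\omega_p$ and $\lambda\in\Gamma_{\pi/2+\omega'}$. Then $\nu=(1/\lambda+1/n)^{-1}$ lies in the same sector, and
\[\lambda(\lambda+L_n)^{-1}=\frac{\lambda}{n+\lambda}+\frac{n}{n+\lambda}\,\nu(\nu+L)^{-1}.\]
This is bounded uniformly in $n$ and $\lambda$. The usual contour integral for $e^{-zL_n}$ gives the result.
\end{proof}

Finally we recall Pisier's renorming theorem (\cite{P1}, \cite[Chapter 10]{P3}). For $2\leq q<\infty$, the space $\B$ has martingale cotype $q$ if and only if it has an equivalent norm with modulus of convexity at least $c\epsilon^q$, and if and only if it has an equivalent norm for which
\begin{equation}\label{eq:convex}
\Big|\frac{a+b}{2}\Big|^q+\delta\Big|\frac{a-b}{2}\Big|^q\leq\frac{|a|^q+|b|^q}{2}\qquad\forall a,b\in\B,
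\end{equation}
where $c,\delta>0$. These conditions hold for every $q>q_{\B}$.

\section{A decomposition for contraction semigroups}\label{s:filling}

In this section $S$ is a positive symmetric contraction whose norm on every $L^s(X)$ is at most some $\rho<1$. Put
\[K=I-S,\qquad S_t=e^{-tK},\qquad Q_k=(I+2^kK)^{-1}\quad(k\in\Z).\]
The operators $S_t$ and $Q_k$ are positive symmetric contractions.

Let $0\leq f\in L^1(X)$. The map $u\mapsto(f+Su-1)^+$ is a strict contraction of the positive cone of $L^1(X)$. We call its fixed point $u$ the \textit{potential} of $f$. With $g=\min\{f+Su,1\}$ we have
\begin{equation}\label{eq:filling}
f=g+Ku,\qquad0\leq g\leq1,\qquad g=1\mbox{ on }\Omega:=\{u>0\}.
\end{equation}
Moreover $f-1\leq u\leq\norm{f}_{\infty}/(1-\rho)$. This is the filling scheme of Chacon and Ornstein \cite{CO}. Its continuous counterpart was recently used for weak type estimates by Ouyang, Spector and Stockdale \cite{OSS}. Our operators are not local, and we need the finer information carried by the sets
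\[\Omega_k=\{2^k<u\leq2^{k+1}\}\qquad(k\in\Z).\]

\begin{lemma}\label{lem:CZ}
With this notation,
\begin{enumerate}
\item[(i)] $\mu(\Omega)\leq\norm{f}_1$;
\item[(ii)] $S_t1_{\Omega_k}\leq2^{-k}t$ outside $\Omega$;
\item[(iii)] if $1<q<\infty$ then $h=\sum_kQ_k(1_{\Omega_k}f)$ satisfies $\norm{h}_q^q\leq C_q\norm{f}_1$, where $C_q$ depends only on $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\int Ku\geq0$, we have $\mu(\Omega)\leq\int g\leq\int f$. Next,
\[S_tu-u=\int_0^tS_s(g-f)\,\dd s\leq t,\]
and (ii) follows because $1_{\Omega_k}\leq2^{-k}u$.

For (iii), consider the positive operator $V\varphi=\sum_k1_{\Omega_k}Q_k\varphi$, which is contractive for the supremum norm. We claim that
\begin{equation}\label{eq:weakV}
\int_{\{V\varphi>3\}}f\,\dd\mu\leq\norm{\varphi}_1\qquad\mbox{whenever }0\leq\varphi\in L^1(X).
\end{equation}
Write $\varphi=g'+Ku'$ as in (\ref{eq:filling}). Then
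\[Q_k\varphi=Q_kg'+2^{-k}(I-Q_k)u'\leq1+2^{-k}u'.\]
Hence $\{V\varphi>3\}$ is contained in $Y=\{w>0\}$, where $w=u'-u$. On $Y$ we have $g'=1\geq g$, and therefore
\[\int_Y(\varphi-f)\geq\int_YKw\geq\int_Xw^+-\int_XSw^+\geq0.\]
This proves (\ref{eq:weakV}). By homogeneity and the Marcinkiewicz theorem, $V$ is bounded from $L^{q'}(\mu)$ to $L^{q'}(f\,\dd\mu)$, where $1/q+1/q'=1$. As each $Q_k$ is symmetric,
\[\int h\varphi\,\dd\mu=\int fV\varphi\,\dd\mu\leq C\norm{f}_1^{1/q}\norm{\varphi}_{q'}\]
for all nonnegative simple $\varphi$, which gives (iii).
\end{proof}

\section{The maximal theorem under martingale cotype}\label{s:maximal}

\begin{theorem}\label{th:maximal}
Let $1<r<p<q<\infty$ and let $\B$ have martingale cotype $q$. If a symmetric diffusion semigroup satisfies $0<\psi<\min\{\omega_r,\omega_q\}$, then (a) and (b) hold on $L^p(X,\B)$.
\end{theorem}

The $L^q$ estimate below rests on a discrete form of an inequality of Hyt\"onen--Naor \cite{HN} and Xu \cite{X2}. The main point is to descend from $q$ to $r$ with no loss of angle. There we treat the bad part in the manner of \cite{DM,BK}, with Lemma \ref{lem:CZ} in place of a metric and kernel estimates.

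\begin{proof}
Assertion (a) follows from Lemma \ref{lem:interp}. For (b), renorm $\B$ so that (\ref{eq:convex}) holds, and fix $\omega$ with $\psi<\omega<\min\{\omega_r,\omega_q\}$.

\textit{Step 1: reduction to a bounded generator.} We have $e^{-z(L_n+1/n)}\to T_z$ strongly on $L^2(X)$, and
\[L_n+\frac1n=\Big(n+\frac1n\Big)(I-P),\qquad P=\frac{n^2}{n^2+1}(I+L/n)^{-1}.\]
We use Lemma \ref{lem:Yosida}, the limiting argument and a rescaling of time. It then suffices to treat $L=I-P$, where $P/\rho$ is a symmetric contraction for some $\rho<1$ and $\norm{T_z}\leq M$ on $L^r(X,\B)$ and $L^q(X,\B)$ for $z\in\G_{\omega}$. Constants may depend on $\B,p,q,r,\psi,\omega$ and $M$ only.

Let $S$ be the linear modulus of $P$, adopt the notation of Section \ref{s:filling}, and put $R_k=(I+2^kL)^{-1}$. Expanding in powers of $P$ gives $|T_tF|\leq S_t|F|$ and $|R_kF|\leq Q_k|F|$. Define
\begin{align*}
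D_j&=\{z:2^j\leq|z|\leq2^{j+1},\ |\arg z|\leq\psi\},\\
D_j^*&=\{z:2^{j-1}\leq|z|\leq2^{j+2},\ |\arg z|\leq(\psi+\omega)/2\}.
\end{align*}
For $s=r$ and $s=q$, Cauchy's formula gives
\begin{equation}\label{eq:Cauchy}
\Vert(2^jL)^mT_z\Vert\leq C\quad\mbox{on }L^s(X,\B)\qquad(z\in D_j^*,\ m=0,1,2).
\end{equation}
Together with Minkowski's inequality it also gives, for holomorphic $H:\Gamma_{\omega}\to L^s(X,\B)$,
\begin{equation}\label{eq:local}
\Big\Vert\sup_{z\in D_j}|H(z)|\Big\Vert_s\leq C\sup_{z\in D_j^*}\norm{H(z)}_s.
\end{equation}

\textit{Step 2: the $L^q$ estimate.} We have
\[R_j-R_{j+1}=2^jLR_jR_{j+1}=\tfrac12(I-R_{j+1})R_j.\]
Integrating (\ref{eq:convex}) with $a=R_jF$ and $b=R_{j+1}R_jF$ therefore yields
\[\norm{R_{j+1}F}_q^q+\delta\norm{(R_j-R_{j+1})F}_q^q\leq\norm{R_jF}_q^q,\]
so that $\delta\sum_j\norm{(R_j-R_{j+1})F}_q^q\leq\norm{F}_q^q$. Since
\[2^jLT_z=(I+2^jL)(I+2^{j+1}L)T_z(R_j-R_{j+1}),\]
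estimates (\ref{eq:Cauchy}) and (\ref{eq:local}) show that the functions $v_j=\sup_{z\in D_j}|2^jLT_zF|$ satisfy $\sum_j\norm{v_j}_q^q\leq C\norm{F}_q^q$. If $z\in D_j$ and $2^j\leq t\leq2^{j+1}$, then integration along a path in $D_j$ gives $|T_zF|\leq S_t|F|+Cv_j$. Averaging in $t$, we find
\[\M F\leq2\sup_{t>0}\frac1t\int_0^tS_s|F|\,\dd s+C\Big(\sum_jv_j^q\Big)^{1/q}.\]
The first term is controlled in $L^q(X)$ by the Hopf--Dunford--Schwartz theorem \cite[Theorem VIII.7.7]{DS}. Hence $\Vert\M F\Vert_q\leq C\norm{F}_q$.

\textit{Step 3: the weak $L^r$ estimate.} By Step 2, homogeneity and the Marcinkiewicz theorem, it remains to prove that
\begin{equation}\label{eq:weak}
\mu\{\M F>3\}\leq C\norm{F}_r^r
\end{equation}
for simple $F$. Apply Lemma \ref{lem:CZ} to $f=|F|1_{\{|F|>1\}}$, noting that $\norm{f}_1\leq\norm{F}_r^r$. The bounds on the potential show that $\{|F|>1\}$ is covered by finitely many of the sets $\Omega_k$. Put
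\[F_k=F1_{\{|F|>1\}\cap\Omega_k},\qquad G=F1_{\{|F|\leq1\}}+\sum_kR_kF_k.\]
Then $\sum_k|R_kF_k|\leq h$, so $\norm{G}_q^q+\norm{h}_q^q\leq C\norm{F}_r^r$. Also $F-G=\sum_k(I-R_k)F_k$. Outside $\Omega$ we thus have, for every $j$,
\begin{equation}\label{eq:split}
T_zF=T_zG-\sum_{k>j}R_kF_k+H_j(z),
\end{equation}
where
\[H_j(z)=1_{X\setminus\Omega}\Big(\sum_{k\leq j}T_z(I-R_k)F_k+\sum_{k>j}(I-T_z)R_kF_k+\sum_{k>j}T_zF_k\Big).\]

We estimate the three kinds of terms on $L^r(X,\B)$ for $z\in D_j^*$. First, $T_z(I-R_k)=2^kLT_zR_k$ has norm at most $C2^{k-j}$, by (\ref{eq:Cauchy}). Second,
\[(I-T_z)R_k=2^{-k}\int_0^zT_w(I-R_k)\,\dd w\]
has norm at most $C2^{j-k}$. Third, H\"older's inequality and Lemma \ref{lem:CZ}~(ii) give
\[\Vert1_{X\setminus\Omega}T_t1_{\Omega_k}\Vert\leq(2^{-k}t)^{1-1/r}\qquad(t>0).\]
For $k>j$, the holomorphic function $w\mapsto1_{X\setminus\Omega}T_{2^jw}1_{\Omega_k}$ is therefore bounded by $M$ on $\Gamma_{\omega}$ and by $2^{(j+1-k)(1-1/r)}$ on $[1,2]$. By the two-constants theorem it is bounded by $C2^{\epsilon(j-k)}$ on the compact set $D_0^*$, where $\epsilon\in(0,1)$ depends only on $r$, $\psi$ and $\omega$.

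Put $b_j=\sup_{z\in D_j}|H_j(z)|$. By (\ref{eq:local}), $\norm{b_j}_r\leq C\sum_k2^{-\epsilon|j-k|}\norm{F_k}_r$. The $F_k$ have disjoint supports, so Young's inequality gives $\sum_j\norm{b_j}_r^r\leq C\norm{F}_r^r$. By (\ref{eq:split}), $\M F\leq\M G+h+\sup_jb_j$ outside $\Omega$. Consequently
\[\mu\{\M F>3\}\leq\mu(\Omega)+\Vert\M G\Vert_q^q+\norm{h}_q^q+\sum_j\norm{b_j}_r^r\leq C\norm{F}_r^r,\]
which is (\ref{eq:weak}).
\end{proof}

\section{The angle of analyticity}\label{s:angle}

The first lemma is due to Pisier \cite[Remark 1.8]{P2} in the Markov case. We give a proof that does not use positivity.

\begin{lemma}\label{lem:positive}
If $\B$ is superreflexive then $\omega_p>0$ for every symmetric diffusion semigroup and every $p\in(1,\infty)$.
\end{lemma}

\begin{proof}
We may assume (\ref{eq:convex}). Adding two instances of it gives
\[\Big|\frac{a+ib}{2}\Big|^q+\Big|\frac{a-ib}{2}\Big|^q\leq\frac{|a|^q+|b|^q}{1+\delta}.\]
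If $P$ has the form (\ref{eq:matrix}) then, by convexity,
\[\Big\Vert\frac{F+iPF}{2}\Big\Vert_q^q\leq2^{-q}\sum_jc_j|F_j|^q+\sum_{j,k}c_{jk}\Big|\frac{F_j+i\tau_{jk}F_k}{2}\Big|^q.\]
Since $|F_k+i\tau_{kj}F_j|=|F_j-i\tau_{jk}F_k|$, pairing $(j,k)$ with $(k,j)$ bounds this by $\eta^q\norm{F}_q^q$, where $\eta^q=\max\{2^{-q},(1+\delta)^{-1}\}<1$. Thus $\norm{I\pm iP}\leq2\eta$ on $L^q(X,\B)$ for all symmetric contractions $P$, and so $\norm{F\mp iPF}_q\geq2(1-\eta)\norm{F}_q$.

Let $\real\lambda>0$, $\im\lambda\neq0$ and $t=\pi/(2|\im\lambda|)$. Then $e^{-\lambda t}T_t$ has the form $\pm iP$, and
\[(I-e^{-\lambda t}T_t)(\lambda+L)^{-1}=\int_0^te^{-\lambda s}T_s\,\dd s.\]
Hence $\Vert(\lambda+L)^{-1}\Vert\leq C/|\im\lambda|$. For a bounded strongly continuous semigroup this estimate implies bounded analyticity \cite[Theorem II.4.6]{EN}. So $\omega_q>0$, and concavity (Lemma \ref{lem:interp}) gives the other exponents.
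\end{proof}

Interpolation in $p$ loses angle. The next two lemmata show that, for contractive semigroups, there is no loss until the scalar angle $\phi_p$ is reached. The reduction to two points follows \cite{Kr,CD,Ha}, and for the norm of $\ell^r$ the calculation is in \cite{He}; see also \cite[Lemma 4.1]{vN}. The symbols $\partial,\bar\partial$ denote the Wirtinger derivatives in $\zeta$ at $\zeta=0$.

\begin{lemma}\label{lem:Hessian}
Let $V$ be a finite-dimensional space whose norm $N$ is $C^1$ away from $0$ and $C^2$ on an open set $V_0$ not containing $0$. Assume that the pairs $(a,b)$ with $[a,b]\subset V_0$ are dense in $V\times V$. Suppose that, for some $r>1$ and $\psi\in(0,\pi/2)$,
\begin{equation}\label{eq:Hessian}
|\partial^2N(a+\zeta b)^r|\leq\cos\psi\;\partial\bar\partial N(a+\zeta b)^r\qquad\forall a\in V_0\quad\forall b\in V.
\end{equation}
If $|1-2/p|\leq\cos\psi$, then every symmetric diffusion semigroup is contractive on $L^p(X,V)$ throughout $\G_{\psi}$.
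\end{lemma}

\begin{proof}
Fix $a\in V_0$. Write $b=\lambda a+b_0$ with $\lambda=2\partial\log N(a+\zeta b)$, so that $\ell(\zeta)=\log N(a+\zeta b_0)$ has zero gradient at $0$. Applied to $b_0$, (\ref{eq:Hessian}) says that $|\partial^2\ell|\leq\cos\psi\,\partial\bar\partial\ell$. Put $\Phi=N^p$. From
\[\Phi(a+\zeta b)=|1+\lambda\zeta|^p\exp\big(p\,\ell(\zeta/(1+\lambda\zeta))\big)\]
we obtain
\begin{align*}
\partial\bar\partial\Phi(a+\zeta b)&=p\Phi(a)\big(\partial\bar\partial\ell+p|\lambda|^2/4\big),\\
\partial^2\Phi(a+\zeta b)&=p\Phi(a)\big(\partial^2\ell+(p-2)\lambda^2/4\big).
\end{align*}
Since $|p-2|\leq p\cos\psi$, inequality (\ref{eq:Hessian}) holds with $p$ in place of $r$.

Let $\Phi'(a)$ be the complex linear functional $b\mapsto\partial\Phi(a+\zeta b)$. It is continuous in $a$, and satisfies $\Phi'(a)a=p\Phi(a)/2$ and $\Phi'(\tau a)=\bar\tau\Phi'(a)$ for $|\tau|=1$. The derivative of $t\mapsto\Phi'(a+tb)b$ is $(\partial\bar\partial+\partial^2)\Phi(a+tb+\zeta b)$. By what we have just shown, this lies in the convex cone $\G_{\pi/2-\psi}$ when $a+tb\in V_0$. Integrating along segments and using density, we get
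\[\big(\Phi'(a)-\Phi'(b)\big)(a-b)\in\G_{\pi/2-\psi}\qquad\forall a,b\in V.\]
If $P$ has the form (\ref{eq:matrix}), then $\sum_j\mu_j\Phi'(F_j)(F-PF)_j$ equals
\[\frac p2\sum_jc_j\Phi(F_j)+\frac12\sum_{j,k}c_{jk}\big(\Phi'(F_j)-\Phi'(\tau_{jk}F_k)\big)(F_j-\tau_{jk}F_k),\]
and so lies in the same cone. Therefore $t\mapsto\Vert e^{-tz(I-P)}F\Vert_p^p$ has nonpositive derivative for $z\in\G_{\psi}$. It follows that $e^{-z(I-P)}$ is contractive on $L^p(X,V)$ for every $X$ and every symmetric contraction $P$. Now apply the limiting argument to $e^{-nz(I-T_{1/n})}\to T_z$.
\end{proof}

\begin{lemma}\label{lem:twopoint}
Suppose that $0<\psi<\pi/2$ and that
\begin{equation}\label{eq:twopoint}
|a+e^{-z}b|^2+|a-e^{-z}b|^2\leq|a+b|^2+|a-b|^2\qquad\forall a,b\in\B\quad\forall z\in\G_{\psi}.
\end{equation}
Then every symmetric diffusion semigroup has $\omega_p\geq\psi$ whenever $|1-2/p|\leq\cos\psi$.
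\end{lemma}

\begin{proof}
It is enough to prove contractivity on $L^p(X,V)$ for each finite-dimensional subspace $V$ of $\B$. Let $\chi$ be a smooth probability density for Haar measure on $GL(V)$, supported near the identity, and put $N(a)^2=\int|ga|^2\chi(g)\,\dd g$. The norm $N$ is smooth away from $0$, because $GL(V)$ acts transitively there. It satisfies (\ref{eq:twopoint}) and approximates the original norm as closely as we wish.

For $a\neq0$ let $\alpha=\partial\bar\partial N(a+\zeta b)^2$, $\beta=\partial^2N(a+\zeta b)^2$ and $Q(\zeta)=\alpha|\zeta|^2+\real(\beta\zeta^2)$. Replace $b$ by $\epsilon\zeta b$ in (\ref{eq:twopoint}) and let $\epsilon\to0$. This gives $Q(e^{-z}\zeta)\leq Q(\zeta)$. Differentiating at $z=0$ along $\arg z=\psi$ yields $\alpha|\zeta|^2\cos\psi+\real(e^{i\psi}\beta\zeta^2)\geq0$ for all $\zeta$. Hence $|\beta|\leq\alpha\cos\psi$, and Lemma \ref{lem:Hessian} applies with $r=2$ and $V_0=V\setminus\{0\}$.
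\end{proof}

\section{An analytic semigroup with divergent orbits}\label{s:divergence}

In this section we prove Theorem \ref{th:main}~(ii). The semigroup is a product of approximate Ornstein--Uhlenbeck semigroups running at widely separated speeds. Such a separation of scales makes a semigroup imitate a martingale, as in Bourgain's argument in \cite{Bo}.

Let $\gamma$ be the standard Gaussian measure on $\R$, let $E$ be integration against $\gamma$, and let $A=-\dd^2/\dd x^2+x\,\dd/\dd x$. With $w=\tanh(z/2)$, Mehler's kernel of $e^{-zA}$ with respect to Lebesgue measure is
\begin{equation}\label{eq:Mehler}
\frac{1}{\sqrt{2\pi(1-e^{-2z})}}\exp\Big(\frac{x^2-y^2}{4}-\frac{w(x+y)^2+w^{-1}(x-y)^2}{8}\Big).
\end{equation}
Put $A_k=A(I+A/k)^{-1}$. Each $e^{-tA_k}$ is a symmetric Markov operator, and $\norm{A_k}\leq2k$ on $L^p(\gamma,\B)$.

\begin{lemma}\label{lem:OU}
Let $1<p<\infty$ and $0<\omega<\phi_p$. On $L^p(\gamma,\B)$, uniformly in $k\geq1$ and $z\in\G_{\omega}\setminus\{0\}$,
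\[\Vert e^{-zA_k}\Vert\leq C,\qquad\Vert e^{-zA_k}-I\Vert\leq e^{2k|z|}-1,\qquad\Vert e^{-zA_k}-E\Vert\leq C/|z|.\]
\end{lemma}

\begin{proof}
We first recall why $e^{-zA}$ is uniformly bounded on $\G_{\omega}$ (see \cite{Har} and \cite[Theorem 3.1]{vN}). Passing to Lebesgue measure by $F\mapsto e^{-x^2/(2p)}F$ multiplies the term $(x^2-y^2)/4$ in (\ref{eq:Mehler}) by $1-2/p$. We have $|\arg w|\leq|\arg z|$ and $2|x^2-y^2|\leq|w|(x+y)^2+|w|^{-1}(x-y)^2$. So the new kernel is dominated by
\[|1-e^{-2z}|^{-1/2}\exp\Big(-\frac{\cos\omega-|1-2/p|}{8|w|}(x-y)^2\Big).\]
This is a convolution kernel with integral $C/|1+e^{-z}|$, which is bounded on $\G_{\omega}$. As $\omega<\phi_p$ is arbitrary, the first estimate follows from Lemma \ref{lem:Yosida}. The second follows from the exponential series.

If $F$ is a polynomial then $e^{-zA}F$ is a polynomial in $e^{-z}$ with constant term $EF$. The values $e^{-z}$, $z\in\G_{\omega}$, cover a punctured disc about $0$, so Schwarz's lemma gives $\Vert e^{-tA}-E\Vert\leq Ce^{-t}$. Thus $B=\int_0^{\infty}(e^{-tA}-E)\,\dd t$ is bounded and $AB=I-E$. Consequently
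\[e^{-zA_k}-E=A_ke^{-zA_k}\big(B+(I-E)/k\big),\]
and Cauchy's estimate in a slightly larger sector gives the third bound.
\end{proof}

Let $(X,\mu)=(\R^{\N},\gamma^{\otimes\N})$ and let $U_k(z)$ denote $e^{-zA_k}$ acting in the variable $x_k$. Define
\[T_z=\prod_{k\geq1}U_k(\lambda_kz),\qquad\lambda_k=2^{k^2}.\]
On functions of finitely many variables only finitely many factors act, and by density $\{T_t:t\geq0\}$ is a strongly continuous symmetric Markov semigroup. Note that
\[\sum_{j<k}j\lambda_j/\lambda_k+\sum_{j>k}\lambda_k/\lambda_j\leq C2^{-k}.\]

Let $\omega<\phi_p$ and $0\neq z\in\G_{\omega}$. Let $k$ be the last index with $\lambda_k|z|\leq1$, or $0$ if there is none. Estimate $U_j(\lambda_jz)$ by the second bound of Lemma \ref{lem:OU} for $j<k$, by the first for $j\in\{k,k+1\}$, and by the third for $j>k+1$. The product of these bounds is at most a constant, so $\omega_p\geq\phi_p$. In particular $T_z$ acts on $L^2(X,\B)$ whenever $\real z>0$. The second and third bounds also show that, for each such $z$,
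\begin{equation}\label{eq:scales}
\Vert T_{z/\lambda_k}-U_k(z)\E_k\Vert\leq C_z2^{-k}\qquad\mbox{on }L^2(X,\B),
\end{equation}
where $\E_k$ is the conditional expectation given $x_1,\ldots,x_k$.

To produce divergence we need one scalar and one geometric lemma.

\begin{lemma}\label{lem:spike}
Let $r>2$ and $\phi_r<\psi<\pi/2$. There is a $z$ with $\arg z=\psi$ and the following property. For every sufficiently large $M$ there are an odd function $g:\R\to\{-1,0,1\}$ and an interval $J$ on which $g$ vanishes such that
\[\gamma(J)\geq2M^{-r}\gamma\{g\neq0\}>0,\qquad|e^{-zA}g|\geq2M\quad\mbox{on }J.\]
\end{lemma}

\begin{proof}
Take $z$ so near $0$ that $\sigma=|w|<1$ and $\beta=1-\cos(\arg w)>2/r$. Define $R>0$ by $e^{2\sigma R^2}=M^r/8$. Let $J$ and $J'$ be the intervals of length $R^{-2}$ with left endpoints $x_0=(1+\sigma)R$ and $y_0=(1-\sigma)R$, and put $g=1_{J'}-1_{-J'}$. As $M\to\infty$ we have $\gamma(J)/\gamma(J')=(8+o(1))M^{-r}$, which gives the first inequality.

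The exponent in (\ref{eq:Mehler}) varies by $O(1/R)$ on each of $J\times J'$ and $J\times(-J')$. Its real part at $(x_0,y_0)$ is $\beta\sigma R^2$. At $(x_0,-y_0)$ the real part is smaller by
\[\tfrac12(\sigma^3+\sigma^{-1}-2\sigma)\cos(\arg w)R^2,\]
a positive multiple of $R^2$. Hence $|e^{-zA}g|\geq cR^{-2}e^{\beta\sigma R^2}\geq c'M^{\beta r/2}/\log M$ on $J$. This exceeds $2M$ for large $M$.
\end{proof}

For $p>2$ and $\psi>\phi_p$, the lemma applies with some $r<p$ and shows that $e^{-zA}$ is unbounded on $L^p(\gamma)$. By duality it is unbounded for the conjugate exponent too. Now $T_{z/\lambda_k}$ acts on functions of $x_k$ as $e^{-zA_k}$, which tends to $e^{-zA}$. The limiting argument gives $\omega_p\leq\phi_p$. Thus $\omega_p=\phi_p$ for all $p\in(1,\infty)$.

By a \textit{tree} of length $n$ we mean a martingale $a_0+\sum_{j\leq m}\varepsilon_ja_j$, $0\leq m\leq n$, with values in the closed unit ball of $\B$. Here the $\varepsilon_j$ are independent uniform signs, $a_0$ is constant and $a_j=a_j(\varepsilon_1,\ldots,\varepsilon_{j-1})$. Let $N_{\epsilon}$ be the number of $j\geq1$ with $|a_j|\geq\epsilon$. The renorming in the next proof is in the spirit of \cite{P1}.

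\begin{lemma}\label{lem:tree}
If $2\leq s<q_{\B}$ then, for some arbitrarily small $\epsilon>0$, there is a tree such that $N_{\epsilon}\geq\epsilon^{-s}$ with probability at least $1/16$.
\end{lemma}

\begin{proof}
Let $v(\epsilon,n)$ be the supremum of $\E N_{\epsilon}$ over trees of length at most $n$. Suppose that $v(\epsilon,n)\leq4\epsilon^{-s}$ for all $n$ and all small $\epsilon$, and take $q\in(s,q_{\B})$. Then
\[\E\sum_{j\geq1}|a_j|^q=\int_0^1q\epsilon^{q-1}\E N_{\epsilon}\,\dd\epsilon\]
is bounded over all trees. Let $W(a)$ be its supremum over trees starting at $a$. Joining two trees shows that
\[W\Big(\frac{a+b}{2}\Big)\geq\Big|\frac{a-b}{2}\Big|^q+\frac{W(a)+W(b)}{2}.\]
Being bounded and midpoint concave, $W$ is concave and Lipschitz on the ball of radius $1/2$. It is invariant under unimodular scalars and is largest at $0$. Hence
\[D=\{a:W(0)-W(a)+|a|\leq1/4\}\]
is the unit ball of an equivalent norm. For $a,b\in D$, the inequality for $W$ and the Lipschitz bound show that $D$ contains a ball of radius $c|a-b|^q$ about $(a+b)/2$. So $\B$ has martingale cotype $q$, a contradiction.

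There are therefore arbitrarily small $\epsilon$, and corresponding $n$, for which $v=v(\epsilon,n)>4\epsilon^{-s}$. Choose a tree of length at most $n$ with $\E N_{\epsilon}\geq v/2$, and let $I_j$ be the indicator of $\{|a_j|\geq\epsilon\}$. Given $\varepsilon_1,\ldots,\varepsilon_{j-1}$, the value of $I_j$ is known and the expectation of $\sum_{l\geq j}I_l$ is at most $v$. Hence $\E N_{\epsilon}^2\leq2v\,\E N_{\epsilon}\leq4(\E N_{\epsilon})^2$. By the Paley--Zygmund inequality, $N_{\epsilon}\geq\frac12\E N_{\epsilon}>\epsilon^{-s}$ with probability at least $1/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}~(ii)]
It remains to construct $F$. Choose $2<r<s<q_{\B}$ with $\phi_r<\psi$, and take $z$ from Lemma \ref{lem:spike}. We claim that for each $m\geq1$ there is a finite block of indices, as far out as we please, carrying martingale differences $d_k$ with these properties: they depend only on the variables of the block, their partial sums have norm at most $2$, and
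\begin{equation}\label{eq:block}
\mu\Big\{\max_k|U_k(z)d_k|>4^m\Big\}\geq\frac{1}{33}.
\end{equation}

Take $\epsilon$ and a tree of length $n$ from Lemma \ref{lem:tree}, and put $M=4^m/\epsilon$. Since $s>r$, we may take $\epsilon$ so small that Lemma \ref{lem:spike} provides $g$ and $J$, and that $\exp(-\epsilon^{-s}M^{-r}/2)\leq1/2$. Now $e^{-zA_k}g\to e^{-zA}g$ in $L^2(\gamma)$. So for any large $\nu_0$ and all $k>\nu_0$ there are sets $J_k\subset J$ with
\[\gamma(J_k)=M^{-r}\gamma\{g\neq0\},\qquad|e^{-zA_k}g|>M\quad\mbox{on }J_k.\]
Let $\nu_1<\nu_2<\cdots$ be the indices $k>\nu_0$ at which $g(x_k)\neq0$, and put $\varepsilon_j=g(x_{\nu_j})$. Define
\[d_k=g(x_k)\,a_j(\varepsilon_1,\ldots,\varepsilon_{j-1})\qquad\mbox{if }\nu_{j-1}<k\leq\nu_j\mbox{ and }j\leq n,\]
and $d_k=0$ if $k>\nu_n$. The coefficient of $g(x_k)$ depends only on earlier variables. The $d_k$ are thus martingale differences, and $U_k(z)d_k$ is obtained by replacing $g$ with $e^{-zA_k}g$ in the first factor. Their partial sums are values of the tree minus $a_0$.

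Let $Y_j$ be the event that $x_k\in J_k$ for some $k$ with $\nu_{j-1}<k<\nu_j$. The sets $J_k$, $\{g=1\}$ and $\{g=-1\}$ are disjoint, and their measures do not depend on $k$. So all the signs $\varepsilon_j$ and events $Y_j$ are independent, and $\mu(Y_j)=M^{-r}/(1+M^{-r})\geq M^{-r}/2$. Condition on the signs. If $N_{\epsilon}\geq\epsilon^{-s}$, then with probability at least $1/2$ some $Y_j$ with $|a_j|\geq\epsilon$ occurs, and then $|U_k(z)d_k|>M\epsilon=4^m$ for some $k$. The total probability is at least $1/32$. Truncating at a large index proves the claim.

Choose disjoint blocks for $m=1,2,\ldots$ and set
\[F=\sum_m2^{-m}\sum_{k\text{ in block }m}d_k.\]
Then $|F|\leq2$. For $k$ in block $m$ we have $U_k(z)\E_kF=\E_{k-1}F+2^{-m}U_k(z)d_k$. The events in (\ref{eq:block}) are independent, so almost surely infinitely many occur, and $\limsup_k|U_k(z)\E_kF|=\infty$. By (\ref{eq:scales}), $T_{z/\lambda_k}F-U_k(z)\E_kF\to0$ almost everywhere. Hence $\limsup_k|T_{z/\lambda_k}F|=\infty$ almost everywhere.
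\end{proof}

\section{Obstructions within Taggart's class}\label{s:examples}

In the first example, translations turn an operator on $\B$ into an operator on $L^p(X,\B)$, a device used for $\ell^r$ in \cite{He}. The essential choice is that of the Hilbert space, which is not $L^2$.

\begin{lemma}\label{lem:Walsh}
If $\frac{\pi}{2}(1-\theta)<\psi<\pi/2$, then there are a space $\B\in\mathcal{I}_{\theta}$ and a symmetric diffusion semigroup for which (a) fails for every $p$.
\end{lemma}

\begin{proof}
Choose $r>2$ so large that $\alpha=\arcsin(1-2/r)$ satisfies $\psi+\theta\alpha>\pi/2$, and put $c=\sqrt{r-1}$. Let $X=\{-1,1\}^{\N}$ with Haar measure, and let $T_t$ multiply the Walsh functions of degree $m$ by $e^{-mt}$. Let $\Hi\subset L^2(X)$ be the Hilbert space in which the Walsh functions form an orthogonal basis, those of degree $m$ having norm $c^{m/2}$. Put $\U=L^r(X)$ and $\B=(\Hi,\U)_{[\theta]}$. For the pairing $\int fg$, the dual of $\B$ is $(\Hi^*,\U^*)_{[\theta]}$ \cite[Corollary 4.5.2]{BL}.

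Translations are isometries of $\B$. If $f$ is a Walsh polynomial and $F(x)=f(x\,\cdot)$, then $|F(x)|=|f|$ and $|T_zF(x)|=|T_zf|$ for all $x$. The norm $\norm{T_z}$ on $L^p(X,\B)$ is therefore at least $|T_zf|/|f|$.

Let $f_{\zeta}(y)=\prod_{j\leq n}(1+\zeta y_j/\sqrt n)$, so that $T_zf_{\zeta}=f_{e^{-z}\zeta}$. The logarithms of the norms of $f_{\zeta}$ in $\Hi$, $\Hi^*$, $\U$ and $\U^*$ lie between $0$ and $C|\zeta|^2$, uniformly in $n$. By Taylor's formula their respective limits as $n\to\infty$ are
\[\frac{c|\zeta|^2}{2},\qquad\frac{|\zeta|^2}{2c},\qquad\frac{c^2(\real\zeta)^2+(\im\zeta)^2}{2},\qquad\frac{c^{-2}(\real\zeta)^2+(\im\zeta)^2}{2}.\]
For $R>0$ and $0\leq\real\xi\leq1$ define
\[\zeta(\xi)=R(1+ic)e^{i\alpha(\xi-1)/2},\qquad\eta(\xi)=Rc(c-i)e^{i\alpha(\xi-1)/2}.\]
Since $(1+ic)(c-i)=re^{i\alpha}$, we have $\zeta(\xi)\eta(\xi)=R^2cre^{i\alpha\xi}$. Let $u(\xi)$ be half the real part of this product. Substitution shows that $\log\Vert f_{\zeta(\xi)}\Vert_{\Hi}$ and $\log\Vert f_{\eta(\xi)}\Vert_{\Hi^*}$ tend to $u(\xi)$ when $\real\xi=0$. Likewise $\log\Vert f_{\zeta(\xi)}\Vert_{\U}$ and $\log\Vert f_{\eta(\xi)}\Vert_{\U^*}$ tend to $u(\xi)$ when $\real\xi=1$.

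Calder\'on's inequality \cite[Lemma 4.3.2]{BL} bounds the logarithm of the interpolation norm of an analytic function at $\theta$ by the Poisson integral of the logarithms of its boundary norms. Apply it to $e^{\delta\xi^2}f_{\zeta(\xi)}$ and $e^{\delta\xi^2}f_{\eta(\xi)}$, and let $\delta\to0^+$. The Poisson kernel of the strip is $O(e^{-\pi|\im\xi|})$, the integrands are $O(e^{\alpha|\im\xi|})$ uniformly in $n$, and $u$ is its own Poisson integral. Dominated convergence gives
\[\limsup_n\log\Vert f_{\zeta(\theta)}\Vert_{\B}\leq u(\theta),\qquad\limsup_n\log\Vert f_{\eta(\theta)}\Vert_{\B^*}\leq u(\theta).\]
On the other hand, $\int(T_zf_{\zeta})f_{\eta}=(1+e^{-z}\zeta\eta/n)^n\to\exp(e^{-z}\zeta\eta)$. Hence
\[\log\norm{T_z}\geq R^2cr\real\big((e^{-z}-1)e^{i\theta\alpha}\big).\]
The real part is positive for small $z$ with $\arg z=\psi$. As $R$ is arbitrary, $T_z$ is unbounded.
\end{proof}

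The second example rules out the closed critical sector, already for scalars. Related boundary phenomena for the Ornstein--Uhlenbeck semigroup were studied in \cite{GMMST}.

\begin{lemma}\label{lem:drift}
If $\B=\CC$ and $\phi_p\leq\psi<\pi/2$, then (b) fails for some symmetric diffusion semigroup.
\end{lemma}

\begin{proof}
We may assume that $\psi=\phi_p$, so $1-2/p=\sigma\cos\psi$ with $\sigma=\pm1$. Let $h_z(v)=(4\pi z)^{-1/2}e^{-v^2/(4z)}$. The formula $T_zf(x)=\int h_z(y-x-2z)f(y)\,\dd y$ defines, for real $z$, a symmetric Markov semigroup on $(\R,e^{2x}\dd x)$. Under the isometry $f\mapsto e^{2x/p}f$ onto $L^p(\R,\dd x)$, the kernel becomes $k_z(y-x)$, where $k_z(v)=h_z(v)e^{\sigma v\cos\psi-z}$. For $z=te^{i\psi}$, expanding the square gives
\[k_z(y+2\sigma t)=e^{i\sigma y\sin\psi}h_z(y).\]
Let $f(y)=\exp(-i\sigma y\sin\psi-y^2/(4R))$. Its image at $x=-2\sigma t$ is $(1+z/R)^{-1/2}$, which has modulus at least $2^{-1/2}$ if $t\leq R$. The maximal function is thus at least $2^{-1/2}$ on an interval of length $2R$, whereas $\norm{f}_p^p=C\sqrt R$. Let $R\to\infty$.
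\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}~(i) and Corollary \ref{cor:super}]
If (\ref{eq:angle}) holds then $q_{\B}<\infty$. By the continuity in Lemma \ref{lem:interp} there are $r\in(1,p)$ and $q>\max\{p,q_{\B}\}$ with $\psi<\min\{\omega_r,\omega_q\}$. Theorem \ref{th:maximal} gives (a) and (b).

Let $F\in L^p(X,\B)$ and $t>0$. For almost every $x$, the function $z\mapsto T_{z+t}F(x)$ is holomorphic near $0$. Hence
\[\limsup_{z\to0,\ z\in\G_{\psi}}|T_zF-F|\leq2\M(F-T_tF).\]
By (b), the right-hand side tends to $0$ in $L^p(X)$ as $t\to0$. This proves (c). The positivity of the angle is Lemma \ref{lem:positive}.

In the corollary, we have just shown that (i) implies (ii), and (iii) follows on decreasing $\psi$. If $\B$ is not superreflexive then $\phi_{q_{\B}}=0$, and the semigroup of Theorem \ref{th:main}~(ii) violates (iii).
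\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
Necessity follows from Lemmata \ref{lem:Walsh} and \ref{lem:drift}, since $\CC\in\mathcal{I}_{\theta}$.

Assume (\ref{eq:exact}). We verify (\ref{eq:angle}) for $\B=(\Hi,\U)_{[\theta]}$ and, at the same time, for its subquotients and their isomorphic images. For now $\U$ is any Banach space. Lemma \ref{lem:interp}, applied to the two-point semigroup $(a+b,a-b)\mapsto(a+e^{-t}b,a-e^{-t}b)$, gives (\ref{eq:twopoint}) for $|\arg z|<\frac{\pi}{2}(1-\theta)$, and hence on the closed sector. By Lemma \ref{lem:twopoint}, $\omega_s\geq\psi$ whenever $|1-2/s|\leq\cos\psi$.

Moreover $\omega_2>\psi$. If $\psi<\frac{\pi}{2}(1-\theta)$ this is immediate from Lemma \ref{lem:interp}. If $\U$ is UMD then it is superreflexive, so the angle of analyticity on $L^2(X,\U)$ is positive by Lemma \ref{lem:positive}, and Lemma \ref{lem:interp} gives $\omega_2>\frac{\pi}{2}(1-\theta)$. By concavity,
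\begin{equation}\label{eq:strict}
\omega_s>\psi\qquad\mbox{whenever }|1-2/s|<\cos\psi.
\end{equation}

The map $(a,b)\mapsto(\frac{a+b}{2},\frac{a-b}{2})$ has norm $2^{-1/2}$ on $\ell^2_2(\Hi)$ and norm $1$ on $\ell^{\infty}_2(\U)$. Interpolation gives (\ref{eq:convex}) with $\delta=1$ and $q=2/(1-\theta)$, so $q_{\B}\leq2/(1-\theta)$. This bound and (\ref{eq:strict}) pass to subspaces, quotients and isomorphic images. For all these spaces,
\[|1-2/q_{\B}|\leq\theta<\sin(\pi\theta/2)\leq\cos\psi.\]
Thus (\ref{eq:strict}) applies to both $s=p$ and $s=q_{\B}$, and Theorem \ref{th:main}~(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Schatten}]
Let $V$ be the space of $n\times n$ matrices with the norm of $\mathcal{C}^r$, and let $V_0$ be the set of invertible matrices. The norm is $C^1$ away from $0$ and smooth on $V_0$, and a generic real segment lies in $V_0$. To check (\ref{eq:Hessian}) we may assume that $a$ is diagonal with entries $s_j>0$. The divided difference formula for the second derivative of a trace, applied to the Hermitian matrix with off-diagonal blocks $a+tb$ and $(a+tb)^*$, shows that $Q(b)=\frac{\dd^2}{\dd t^2}|a+tb|^r\big|_{t=0}$ equals
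\[\frac r4\sum_{j,k}\Big(\frac{s_j^{r-1}-s_k^{r-1}}{s_j-s_k}\,|b_{jk}+\overline{b_{kj}}|^2+\frac{s_j^{r-1}+s_k^{r-1}}{s_j+s_k}\,|b_{jk}-\overline{b_{kj}}|^2\Big),\]
with the limiting value when $s_j=s_k$. The ratio of the two coefficients is $\tanh((r-1)v)/\tanh v$, where $e^{2v}=s_j/s_k$, and so lies between $1$ and $r-1$. Replacing $b$ by $ib$ interchanges the two squares. Hence $Q(ib)\leq\kappa Q(b)$, where $\kappa=\max\{r-1,1/(r-1)\}$. Applying this to all unimodular multiples of $b$ gives (\ref{eq:Hessian}) whenever
\[\cos\psi\geq\frac{\kappa-1}{\kappa+1}=|1-2/r|.\]

Finite matrices are dense in $\mathcal{C}^r$, so Lemma \ref{lem:Hessian} yields $\omega_s\geq\min\{\phi_s,\phi_r\}$ for all $s$. The Clarkson--McCarthy inequalities give $q_{\B}\leq\max\{r,r/(r-1)\}$, whence $\phi_{q_{\B}}\geq\phi_r$, and Theorem \ref{th:main}~(i) applies.

The restriction involving $\phi_p$ is necessary by Lemma \ref{lem:drift}. If $\psi>\phi_r$ then (a) fails for some semigroup on $L^p(X,\ell^r)$, by \cite[Theorem 3.1]{He} (see also \cite[Theorem 4.6]{vN}), and $\ell^r$ is a subspace of $\mathcal{C}^r$.
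\end{proof}

\end{document}
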